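\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ER}{\ensuremath{\exists\mathbb R}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\itm}{item}
\DeclareMathOperator{\bin}{bin}
\renewcommand{\refname}{Literature}

\title{The Real Complexity of Divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
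We determine the computational complexity of finite divisibility for Markov chains and quantum channels. For every $p\ge2$, deciding whether a stochastic matrix has a stochastic $p$th root is complete for the existential theory of the reals, \ER. This holds even for symmetric, positive definite matrices with positive entries, and it extends to nonnegative matrices, doubly stochastic matrices and completely positive trace-preserving maps. The result strengthens the \NP-hardness of square roots due to Bausch and Cubitt, and shows that these problems lie in \NP{} only if $\NP=\ER$. The same construction proves that the exact embedding and Markovianity problems are \ER-hard. We further prove that divisibility of every order stays \NP-hard under a constant error in total variation or trace distance, even for deterministic inputs.
\end{abstract}

\section{Introduction and Overview}

It has been known since antiquity that dividing something into equal parts can lead out of the rational numbers: the octave, a ratio of $2:1$, is not the composition of two equal rational intervals. The same difficulty arises when one divides a time step. Suppose that a random process has been observed at unit intervals, with transition matrix $P$. A description of the process at intervals of length $1/p$ is a stochastic matrix $Q$ with $Q^p=P$. The \emph{divisibility problem} asks whether there is one, and the entries of $Q$ may be arbitrary real numbers even when those of $P$ are rational.

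This problem goes back at least to Kingman \cite{Kingman}, and it arises whenever a Markov model is needed at a finer resolution than the data provide \cite{HighamLin}. Its continuous version is Elfving's \emph{embedding problem} \cite{Elfving}, which asks whether $P=e^L$ for the generator $L$ of a continuous-time chain. Both questions have quantum counterparts, in which completely positive trace-preserving (CPTP) maps replace stochastic matrices \cite{WolfCirac}. The quantum embedding problem is called the \emph{Markovianity problem}.

Cubitt, Eisert and Wolf \cite{CEW} proved the two continuous problems \NP-hard. Bausch and Cubitt \cite{BC} did the same for square roots of stochastic matrices, nonnegative matrices and CPTP maps, and left roots of higher order open. To our knowledge these are the strongest lower bounds so far.

In this work we settle the complexity of finite divisibility for every order. The answer is the class \ER{} of problems that reduce to solving polynomial equations and inequalities over the reals. This class contains \NP{} and is generally believed to be larger. The hard instances can be taken to be very regular. Call a rational stochastic matrix \emph{admissible} if it is symmetric and positive definite, all its entries are positive, and its eigenvalues are rational and of multiplicity at most two.

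Our results on exact divisibility, which are proved in Section~\ref{sec:exact}, are as follows.

\begin{theorem}\label{th:main}
For every $p\ge2$, deciding whether a rational stochastic matrix has a stochastic $p$th root is \ER-complete, even for admissible matrices.
\end{theorem}

\begin{theorem}\label{th:variants}
For every $p\ge2$, deciding whether a CPTP map has a CPTP $p$th root is \ER-complete. So are the corresponding problems for nonnegative and for doubly stochastic matrices.
\end{theorem}

The square root problems are stated in \cite{BC} to be \NP-\emph{complete}, with a root serving as the witness. That argument presupposes a root with a short description. By Theorems~\ref{th:main} and~\ref{th:variants}, containment in \NP{} is in fact equivalent to $\NP=\ER$. We also show unconditionally that all roots can be algebraically complicated.

\begin{theorem}\label{th:degree}
Fix $p\ge2$. In time polynomial in $\ell$ one can construct an admissible matrix which has a stochastic $p$th root, and for which the entries of every such root generate a field of degree at least $2^\ell$ over $\mathbb Q$.
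\end{theorem}

\begin{theorem}\label{th:embed}
The exact embedding problem is \ER-hard, even for admissible matrices. The exact Markovianity problem is \ER-hard.
\end{theorem}

These theorems concern exact equality, whereas measured transition probabilities carry errors. Our last result, proved in Section~\ref{sec:approx}, shows that even a constant tolerance leaves divisibility intractable.

\begin{theorem}\label{th:gap}
For every $p\ge2$ it is \NP-hard to distinguish the following two cases, given a stochastic matrix $P$ with entries in $\{0,1\}$.
\begin{enumerate}
\item $P=Q^p$ for a stochastic matrix $Q$ with entries in $\{0,1\}$.
\item For every stochastic $Q$, some entry of $Q^p$ differs from that of $P$ by at least $1/27$. Moreover, for every CPTP map $\Phi$, there is a state on which $\Phi^p$ and the channel defined by $P$ differ by at least $1/27$ in trace distance.
\end{enumerate}
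\end{theorem}

The two kinds of hardness have different origins. For Theorem~\ref{th:main} the matrices are invertible and close to the uniform one, and the difficulty comes from continuous families of roots on repeated eigenvalues. For Theorem~\ref{th:gap} they are deterministic and highly singular, and the difficulty is to decide which trajectories merge at the intermediate times. The paper accordingly has two parts, which can be read independently and have their own notation. The two known completeness results from which we reduce are stated in the appendix.

\section{Exact CPTP and Stochastic Matrix Divisibility}\label{sec:exact}

\subsection{Introduction}

Stochastic roots are classified for $2\times2$ matrices \cite{HeGunn} and for various special families \cite{HighamLin}. Nonnegative square roots have been studied through their digraphs \cite{TamHuang}. The closest \ER-completeness result that we know of is Shitov's, for nonnegative factorizations of a matrix into two unrelated factors with prescribed inner dimension \cite{Shitov}.

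Our construction follows the plan of \cite{CEW,BC}. Variables are stored in the branches of a matrix function, and constraints in individual matrix entries. Additional coordinates make the eigenvectors orthogonal, and a mask makes all other entries positive. In \cite{BC} the eigenvalues are made distinct, so that each eigenspace carries one Boolean variable. Here we keep two-dimensional eigenspaces. On each of them, a root is a multiple of a real matrix $U$ with $U^p=I$. Such matrices form continuous families, but their determinants take only the values $\pm1$. We use this to impose quadratic equations on real variables. The equations have to hold exactly, so we cannot remove unwanted degeneracies by a final perturbation as in \cite{BC}. Instead we control the contribution of every eigenvector to the constraint entries.

Section~\ref{sec:equiv} shows that all the root problems coincide on admissible matrices. Section~\ref{sec:blocks} encodes an \ER-hard problem in $2\times2$ blocks, Section~\ref{sec:mask} turns inequalities on blocks into matrix entries, and Section~\ref{sec:complete} combines the two.

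\subsection{Preliminaries}

A decision problem is in \ER{} if it has a polynomial-time many-one reduction to deciding sentences $\exists x\in\mathbb R^k:\psi(x)$, where $\psi$ is a Boolean combination of polynomial equations and inequalities with integer coefficients. One has $\NP\subseteq\ER\subseteq\mathrm{PSPACE}$ \cite{Canny}, and recent preprints place \ER{} in the counting hierarchy \cite{Meiburg,OpenAI}. See \cite{SCM} for a survey.

We write $\one$ for the all-ones vector, $J=\one\one\T$ for the all-ones matrix, $e_i$ for the standard basis vectors, and $\|\cdot\|$ for the operator norm. A matrix is \emph{stochastic} if it is entrywise nonnegative with row sums $1$. It is a \emph{generator} if it is real, with nonnegative off-diagonal entries and row sums $0$.

A linear map $\Phi$ on $\mathbb C^{n\times n}$ is CPTP if and only if it preserves the trace and its Choi matrix $\sum_{i,j}e_ie_j\T\otimes\Phi(e_ie_j\T)$ is positive semidefinite \cite{Choi}. A nonnegative matrix $Q$ defines the completely positive map
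\begin{equation}\label{eq:channel}
T_Q(\rho):=\sum_{i,j}Q_{ij}\,\rho_{ii}\,e_je_j\T .
\end{equation}
It is CPTP when $Q$ is stochastic, and $(T_Q)^p=T_{Q^p}$.

\subsection{Equivalence of the Root Problems}\label{sec:equiv}

\begin{definition}[\textsc{Stochastic Divisibility}$_p$]\leavevmode
\begin{description}
\item[Instance.] A stochastic matrix $P$ with rational entries.
\item[Question.] Is $P=Q^p$ for some real stochastic matrix $Q$?
\end{description}
\end{definition}

The problems \textsc{Nonnegative Divisibility}$_p$ and \textsc{Doubly Stochastic Divisibility}$_p$ are obtained by changing the class of both $P$ and $Q$.

\begin{definition}[\textsc{CPTP Divisibility}$_p$]\leavevmode
\begin{description}
\item[Instance.] A CPTP map $\Psi$, given by a Choi matrix with entries in $\mathbb Q+\mathrm i\mathbb Q$.
\item[Question.] Is $\Psi=\Phi^p$ for some CPTP map $\Phi$?
\end{description}
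\end{definition}

\begin{lemma}\label{lem:contain}
All four problems are in \ER.
\end{lemma}
\begin{proof}
Take as unknowns the entries of the first $p$ powers of the root, split into real and imaginary parts where necessary. The relations between successive powers are quadratic equations. Nonnegativity and the normalization conditions are linear. Complete positivity says that the Choi matrix equals $ZZ^*$ for a further unknown matrix $Z$.
\end{proof}

\begin{lemma}\label{lem:equiv}
Let $P$ be admissible. Every nonnegative $p$th root of $P$ is doubly stochastic, and $P$ has such a root if and only if $T_P$ has a CPTP $p$th root.
\end{lemma}
\begin{proof}
The first claim is standard, see \cite{HighamLin}. By Perron's theorem, the eigenvalue $1$ of $P$ is simple. A nonnegative root $Q$ commutes with $P$, so $Q\one=c\one$ with $c\ge0$ and $c^p=1$. Hence $c=1$. The same applies to $Q\T$.

If $Q$ is a stochastic root of $P$, then $T_Q$ is a CPTP root of $T_P$. Conversely, let $\Phi$ be a CPTP root of $T_P$. It commutes with $T_P$ and so preserves the range of $T_P$. Since $P$ is invertible, this range consists of all diagonal matrices. On diagonal matrices $\Phi$ is positive and trace-preserving, so it acts by a stochastic matrix $Q$, and $Q^p=P$.
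\end{proof}

It therefore suffices to prove hardness of \textsc{Stochastic Divisibility}$_p$ on admissible matrices.

\subsection{Reduction of \textsc{Inversion} to Block Systems}\label{sec:blocks}

We start from the following problem, which is \ER-hard by Theorem~\ref{th:etrinv} in the appendix.

\begin{definition}[\textsc{Inversion}]\leavevmode
\begin{description}
\item[Instance.] A system $\varphi$ of affine equations in $x_1,\dots,x_\nu,1/x_1,\dots,1/x_\nu$, with integer coefficients written in unary.
\item[Question.] Does $\varphi$ have a solution in $[1/2,2]^\nu$?
\end{description}
\end{definition}

Solutions of $\varphi$ are always understood to lie in this box.

\begin{definition}
A \emph{block matrix} is a real matrix $U=\diag(U_1,\dots,U_N)$ with $2\times2$ blocks. A \emph{block system} is a list of $r\ge1$ inequalities
\begin{equation}\label{eq:system}
f_c\T Ug_c+\beta_c\ge0,\qquad c=1,\dots,r,
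\end{equation}
for an unknown block matrix $U$, where $f_c,g_c\in\mathbb Z^{2N}$ and $\beta_c\in\mathbb Z$ are written in unary.
\end{definition}

Any affine inequality with integer coefficients that involves at most one entry of each block has the form \eqref{eq:system}. Indeed, to produce the term $\alpha(U_k)_{ij}$, let the $k$th pairs of coordinates of $f_c$ and $g_c$ be $\alpha e_i$ and $e_j$.

\begin{lemma}\label{lem:blocks}
From an instance $\varphi$ of \textsc{Inversion} one can compute in polynomial time a block system $\Sigma$ with the following properties.
\begin{enumerate}
\item[(i)] If $U$ solves $\Sigma$, then so does $U\T$, and for all $k$ we have $\tr U_k\le2$ and $|\det U_k-\det U_1|\le1$.
\item[(ii)] If $U$ solves $\Sigma$ and all its blocks have the same determinant, then $\varphi$ has a solution whose coordinates are rational linear combinations of the entries of $U$.
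\item[(iii)] If $\varphi$ is solvable, then for all $t\le1$ and $w\in\mathbb R$ there is a solution of $\Sigma$ in which every block has trace $2t$, determinant $t^2+w^2-1$, and entries of modulus at most $1+\max(|t|,|w|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Begin with $2\nu+1$ blocks, in the coordinates
\[
U_k=\begin{pmatrix}t_k+a_k&h_k+w_k\\ h_k-w_k&t_k-a_k\end{pmatrix},
\qquad \det U_k=t_k^2+w_k^2-a_k^2-h_k^2 .
\]
For all $k$, and for $i=1,\dots,\nu$, impose
\begin{gather*}
t_k=t_1\le1,\qquad w_k=w_1,\qquad |a_k|\le1,\qquad |h_k|\le1,\qquad (a_1,h_1)=(1,0),\\
a_{2i}\ge0,\qquad 3h_{2i+1}=5h_{2i}.
\end{gather*}
Impose also the equations of $\varphi$, with $x_i$ and $1/x_i$ replaced respectively by
\[
\xi_i:=\tfrac14(5a_{2i}+3a_{2i+1})\quad\text{and}\quad\eta_i:=\tfrac14(5a_{2i}-3a_{2i+1}).
\]

Transposition only changes the signs of all the $w_k$, so it preserves these conditions. They imply $\tr U_k\le 2$ and $\det U_k-\det U_1=1-a_k^2-h_k^2\in[-1,1]$. This proves (i).

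If the determinants agree, then $a_k^2+h_k^2=1$ for every $k$, and so
\[
16\,\xi_i\eta_i=25(1-h_{2i}^2)-9(1-h_{2i+1}^2)=16 .
\]
Thus $\eta_i=1/\xi_i$. Since $\xi_i+1/\xi_i=5a_{2i}/2\in[0,5/2]$, we get $\xi_i\in[1/2,2]$. Hence $\xi$ solves $\varphi$, which proves (ii).

Given a solution $x$ of $\varphi$, put $t_k=t$, $w_k=w$, $(a_1,h_1)=(1,0)$ and
\[
a_{2i}=\tfrac25\Bigl(x_i+\frac1{x_i}\Bigr),\quad
a_{2i+1}=\tfrac23\Bigl(x_i-\frac1{x_i}\Bigr),\quad
h_{2i}=\sqrt{1-a_{2i}^2},\quad
h_{2i+1}=\tfrac53h_{2i}.
\]
Here $a_{2i}\in[4/5,1]$, $\xi_i=x_i$ and $\eta_i=1/x_i$. From $25a_{2i}^2-9a_{2i+1}^2=16$ we obtain $a_{2i+1}^2+h_{2i+1}^2=1$. This proves (iii).

It remains to bring the conditions into the form \eqref{eq:system}. Replace each block by four copies, which are required to agree entry by entry. In each of the conditions above, read the four entries of a block from its four different copies. Finally, clear denominators and write each equation as two inequalities. Every inequality now involves at most one entry of each of the $N=4(2\nu+1)$ blocks, and (i)--(iii) are unaffected.
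\end{proof}

\subsection{Orthogonalization and Masking}\label{sec:mask}

The next proposition realizes a block system as the nonnegativity of a matrix with prescribed invariant subspaces. Part~(b) allows the auxiliary eigenvalues to change sign, as they can when an even root is taken.

\begin{proposition}\label{prop:mask}
Given a block system with $N$ blocks and a sign $\sigma\in\{\pm1\}$, one can compute in polynomial time
\begin{itemize}
\item an integer $n\ge100N$ and a rational $\mu\ge1$, such that $\mu n$ is a polynomially bounded integer,
\item a rational orthogonal basis $\one,u_1,\dots,u_{2N},v_1,\dots,v_{2N},d_0,\dots,d_q$ of $\mathbb R^n$,
\item integers $\delta_0=\sigma n$ and $\delta_1,\dots,\delta_q>n$, pairwise distinct and of modulus less than $\mu\sqrt n$,
\end{itemize}
with the following properties. For block matrices $A,B$ and $\gamma\in\mathbb R^{q+1}$, let $E(A,B,\gamma)$ be the $n\times n$ matrix that annihilates $\one$, acts by $A$ in the basis $(u_i)$ and by $B$ in the basis $(v_i)$, and multiplies $d_l$ by $\gamma_l$.
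\begin{enumerate}
\item[(a)] Suppose that the entries of $A$ and $B$ have modulus at most $n$, and that both $A-B$ and its transpose solve the system. Then $\mu J+E(A,B,\delta)$ is nonnegative.
\item[(b)] Suppose that $|\gamma_l|=|\delta_l|$ for all $l$, that $\gamma_0\ge\delta_0$, and that $\mu J+E(A,B,\gamma)$ has nonnegative off-diagonal entries. Then $A-B$ solves the system.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Eigenvectors.} Let $K=2N+r$. We build two integer matrices $F,G$ with $K$ columns. For $c=1,\dots,r$ their $c$th rows are
\[
F_c=(1000f_c\T,\ 100e_c\T),\qquad G_c=(g_c\T,\ 10e_c\T),
\]
and $G$ has a further row $G_{r+1}=(0,\ -20\cdot\one\T)$. To each matrix we append \emph{padding rows} in three stages.
\begin{enumerate}
\item For each pair of columns $i<j$ with inner product $\kappa\ne0$, append $|\kappa|$ rows $e_i\T-\sgn(\kappa)e_j\T$. This makes the pair orthogonal and changes the inner product of no other pair.
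\item Append rows $\pm e_i\T$ until every column sums to zero. All squared column lengths are now even, because $z^2\equiv z\pmod2$.
\item Append pairs of rows $e_i\T,-e_i\T$ until all columns of both matrices have the same squared length $s$.
\end{enumerate}
The input is in unary, so $s$ is polynomially bounded, and $s\ge10^4$. Each matrix has at most $Ks$ rows so far, since its rows are nonzero and its squared entries sum to $Ks$. Pad both with zero rows to $m:=Ks^2$ rows, and put $n:=2m$. We have
\[
F\T F=G\T G=sI,\qquad F\T\one=G\T\one=0 .
\]
Consequently the $2K$ columns of
\[
V_+:=\begin{pmatrix}F\\G\end{pmatrix}\quad\text{and}\quad V_-:=\begin{pmatrix}F\\-G\end{pmatrix}
\]
are pairwise orthogonal with squared length $2s$. They are also orthogonal to $\one$ and to $d_0:=(\one,-\one)$. Name the columns of $V_+$ as $u_1,\dots,u_{2N},d_1,\dots,d_r$, and those of $V_-$ as $v_1,\dots,v_{2N},d_{r+1},\dots,d_{2r}$.

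The remaining vectors $d_l$, $l>2r$, are chosen to be supported on one half of the coordinates. Take the vectors $(y,0)$, where $y$ runs through an orthogonal basis of the orthogonal complement of $\one$ and the columns of $F$ in $\mathbb Q^m$, and the vectors $(0,y)$ obtained likewise from $G$. Gram--Schmidt orthogonalization without normalization finds these in polynomial time \cite{GLS}.

\emph{Eigenvalues.} Put $\beta:=1+\max_c|\beta_c|$, $M:=K^2s(n+3\beta r)$ and $\mu:=500M/s+\sigma$. Let $\delta_0:=\sigma n$ and
\[
\delta_c:=M+2\beta c,\qquad \delta_{r+c}:=2M+2\beta c-\beta_c\quad(1\le c\le r),\qquad \delta_l:=n+l\quad(l>2r).
\]
These three sequences are strictly increasing, and they lie in the disjoint intervals $(M,2M)$, $(2M,3M)$ and $(n,2n)$. Moreover $\mu\sqrt n\ge\mu s>3M$, and $\mu n=1000KsM+\sigma n$. So the data are as claimed.

\emph{Constraint entries.} Write $W=A-B$, $X=\diag(A,\gamma_1,\dots,\gamma_r)$ and $Y=\diag(B,\gamma_{r+1},\dots,\gamma_{2r})$. The matrix $Z:=2s\bigl(\mu J+E(A,B,\gamma)\bigr)$ equals
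\begin{equation}\label{eq:Z}
(1000M+2s\sigma)J+V_+XV_+\T+V_-YV_-\T+2s\sum_{l=0\text{ or }l>2r}\gamma_l\frac{d_ld_l\T}{d_l\T d_l}.
\end{equation}
The terms with $l>2r$ vanish on the two off-diagonal $m\times m$ blocks. With $\omega:=2s(\gamma_0-\delta_0)/n$, the upper right and lower left blocks are therefore
\[
(1000M-\omega)J+F(X-Y)G\T\quad\text{and}\quad(1000M-\omega)J+G(X-Y)F\T .
\]
In particular, for $1\le c\le r$,
\begin{align}
Z_{c,m+c}&=1000\bigl(f_c\T Wg_c+M+\gamma_c-\gamma_{r+c}\bigr)-\omega,\label{eq:tight}\\
Z_{c,m+r+1}&=1000\bigl(M-2(\gamma_c-\gamma_{r+c})\bigr)-\omega.\label{eq:test}
\end{align}
The entry $Z_{m+c,c}$ is given by \eqref{eq:tight} with $W\T$ in place of $W$.

\emph{Proof of (b).} Here $\omega\ge0$, so \eqref{eq:test} gives $\gamma_c-\gamma_{r+c}\le M/2$. If $\gamma_{r+c}=-\delta_{r+c}$, this difference would be at least $\delta_{r+c}-\delta_c=M-\beta_c>M/2$. Hence $\gamma_{r+c}=\delta_{r+c}$, and $\gamma_c-\gamma_{r+c}\le\beta_c-M$. Now \eqref{eq:tight} gives $f_c\T Wg_c+\beta_c\ge0$.

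\emph{Proof of (a).} For $\gamma=\delta$ we have
\[
Z_{c,m+c}=1000(f_c\T Wg_c+\beta_c)\ge0,\qquad Z_{m+c,c}=1000(f_c\T W\T g_c+\beta_c)\ge0 .
\]
For the other entries, collect the multiples of $M$ in \eqref{eq:Z}. If $F',G'$ denote the last $r$ columns of $F,G$, this gives $Z=MH+Z_0$ with
\[
H=1000J+\begin{pmatrix}3F'{F'}\T&-F'{G'}\T\\-G'{F'}\T&3G'{G'}\T\end{pmatrix}.
\]
The entries of $V_\pm$ have modulus at most $\sqrt s$. Once the multiples of $M$ are removed, those of $X$ and $Y$ have modulus at most $n+3\beta r$. The sum over $l$ in \eqref{eq:Z} has norm at most $2n$. So each entry of $Z_0$ has modulus at most
\[
2s+2K^2s(n+3\beta r)+4sn\le8M .
\]
A padding row has at most two nonzero entries, each equal to $\pm1$. It follows that the entries of $F'{F'}\T$ are at least $-100$, and those of $G'{G'}\T$ are at least $-200$. Likewise the entries of $F'{G'}\T$ are at most $100$, except in the positions $(c,c)$ with $c\le r$. Thus $H$ is at least $400$ in every position not already treated, and $Z$ is positive there.
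\end{proof}

\subsection{Complete Embedding}\label{sec:complete}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:variants}]
By Lemmas~\ref{lem:contain} and~\ref{lem:equiv}, it is enough to turn an instance $\varphi$ of \textsc{Inversion} into an admissible matrix that has a stochastic $p$th root exactly when $\varphi$ is solvable.

\emph{The matrix.} Take $\Sigma$ from Lemma~\ref{lem:blocks} and substitute
\begin{equation}\label{eq:subst}
U_k=(N+k)W_k+\diag(3,9).
\end{equation}
The result is a block system of polynomial size for $W$, whose solution set is again closed under transposition. Apply Proposition~\ref{prop:mask} to it, with $\sigma=1$ for odd $p$ and $\sigma=-1$ for even $p$. Set
\[
\lambda_k:=\frac1{N+k},\qquad A^\circ_k:=\lambda_kI,\qquad B^\circ_k:=\lambda_k\diag(3,9),\qquad D:=E(A^\circ,B^\circ,\delta),
\]
and define
\[
P:=\frac Jn+\Bigl(\frac D{\mu n}\Bigr)^p .
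\]
This matrix is rational and can be computed in polynomial time.

Since $D$ is diagonal in an orthogonal basis, it is symmetric. Its eigenvalues on $\one^\perp$ are the $\lambda_k$, each twice, and the numbers $3\lambda_k$, $9\lambda_k$ and $\delta_l$. These have distinct moduli, because $\lambda_1<2\lambda_N$ and $9\lambda_1<n$. All are positive, except for $\delta_0$ when $p$ is even. Finally $\|D\|<\mu\sqrt n$, so $\|P-J/n\|<n^{-p/2}\le1/n$. Hence $P$ has positive entries, and as $P\one=\one$, it is admissible.

\emph{From a solution to a root.} Suppose that $\varphi$ is solvable. Apply Lemma~\ref{lem:blocks}(iii) with $t=w=0$ if $p=2$, and with $t=\cos(2\pi/p)$ and $w=\sqrt{2-t^2}$ if $p\ge3$. Each $U_k$ then has two distinct eigenvalues, namely $\pm1$ or $e^{\pm2\pi\mathrm i/p}$, so $U_k^p=I$. Put $A_k:=\lambda_kU_k$. Then $W=A-B^\circ$ corresponds to $U$ under \eqref{eq:subst}. By Proposition~\ref{prop:mask}(a),
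\[
Q:=\frac{\mu J+E(A,B^\circ,\delta)}{\mu n}
\]
is nonnegative. It satisfies $Q\one=\one$, and $Q^p=P$ holds on each eigenspace of $P$.

\emph{From a root to a solution.} Let $Q$ be any stochastic $p$th root of $P$. It commutes with $P$, and so preserves every eigenspace of $P$. Since $Q$ is real, it follows that $Q=(\mu J+E(A,B,\gamma))/(\mu n)$, where
\[
A_k=\lambda_kR_k,\quad R_k^p=I,\qquad
B_k=\lambda_k\diag(3\epsilon_k,9\epsilon'_k),\quad \epsilon_k,\epsilon_k'\in\{\pm1\},\qquad
|\gamma_l|=|\delta_l| .
\]
For odd $p$ we have $\gamma_0=\delta_0$, and for even $p$ we have $\gamma_0\ge-n=\delta_0$. So Proposition~\ref{prop:mask}(b) applies, and the blocks
\[
U_k=R_k+\diag(3-3\epsilon_k,\ 9-9\epsilon_k')
\]
solve $\Sigma$. The eigenvalues of $R_k$ are roots of unity, so $\tr R_k\ge-2$. A negative sign $\epsilon_k$ or $\epsilon'_k$ would give $\tr U_k\ge4$, contrary to Lemma~\ref{lem:blocks}(i). Thus $U_k=R_k$, and $\det U_k\in\{\pm1\}$. As $|\det U_k-\det U_1|\le1$, all the determinants are equal. By Lemma~\ref{lem:blocks}(ii), $\varphi$ is solvable.
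\end{proof}

\begin{remark}
The eigenvalues of our instances are $p$th powers of rational numbers. If a rational matrix has such eigenvalues and they are all simple, then each of its real $p$th roots is rational of polynomial bit size, and is a valid \NP{} witness. Within this class of matrices, multiplicity two is thus the least that allows \ER-hardness, unless $\NP=\ER$.
\end{remark}

\subsection{Algebraic Degree of Roots}

\begin{proof}[Proof of Theorem~\ref{th:degree}]
As in \cite{AAM}, we express squaring through reciprocals. Let $\varphi$ consist of $x_0=2$ and, for $i=1,\dots,\ell$,
\[
2y_i=x_i+1,\qquad \frac2{z_i}=\frac6{x_i}-\frac3{y_i},\qquad 3z_i=x_i+x_{i-1}.
\]
The first two equations give $3z_i=x_i^2+x_i$, so the third says that $x_i^2=x_{i-1}$. The only positive solution has $x_i=2^{1/2^i}$, and all its coordinates lie in $[1/2,2]$.

Let $P$ be the matrix constructed from $\varphi$ in Section~\ref{sec:complete}. It has a stochastic $p$th root. For any such root $Q$, the blocks $U_k=R_k$ are rational multiples of restrictions of $Q$, written in a rational basis. By Lemma~\ref{lem:blocks}(ii), $2^{1/2^\ell}$ is then a rational linear combination of the entries of $Q$. This number has degree $2^\ell$ by Eisenstein's criterion.
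\end{proof}

\subsection{Infinite Divisibility}

The continuous problems are formulated in \cite{CEW} as weak membership problems. We consider their exact versions.

\begin{definition}[\textsc{Embedding}]\leavevmode
\begin{description}
\item[Instance.] A stochastic matrix $P$ with rational entries.
\item[Question.] Is $P=e^L$ for some generator $L$?
\end{description}
\end{definition}

\begin{definition}[\textsc{Markovianity}]\leavevmode
\begin{description}
\item[Instance.] A CPTP map $\Psi$, given by a Choi matrix with entries in $\mathbb Q+\mathrm i\mathbb Q$.
\item[Question.] Is $\Psi=e^{\mathcal L}$ for some $\mathcal L$ such that $e^{t\mathcal L}$ is CPTP for all $t\ge0$?
\end{description}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:embed}]
\emph{Classical case.} Write $2^X$ for $e^{(\ln2)X}$, and let $\theta:=2\pi/\ln2\in(9,10)$. Given $\varphi$, take $\Sigma$ from Lemma~\ref{lem:blocks}. This time let $A^\circ_k:=kI$ and $B^\circ:=\diag(N+1,\dots,3N)$. Substitute $U=W+B^\circ-A^\circ$ in $\Sigma$, and apply Proposition~\ref{prop:mask} with $\sigma=1$. For a block matrix $U$ define
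\[
L(U):=\mu(J-nI)+E(A^\circ+U,B^\circ,\delta),\qquad\text{and put}\quad P:=2^{L(0)} .
\]
The matrix $L(0)$ is symmetric and annihilates $\one$. Its eigenvalues on $\one^\perp$ are integers in the interval $(-\mu n,\ \mu\sqrt n-\mu n)$, and they are simple apart from the $N$ double eigenvalues $k-\mu n$. Its spectral projections are rational and $\mu n$ is polynomially bounded, so $P$ is rational and computable in polynomial time. Also $\|P-J/n\|\le2^{-n/2}<1/n$. Hence $P$ is admissible.

A real logarithm of $P$ commutes with $P$ and preserves its eigenspaces. The real logarithms are therefore exactly the matrices $(\ln2)L(U)$ with $2^{U_k}=I$ for all $k$. They all have row sums zero.

If $\varphi$ is solvable, use Lemma~\ref{lem:blocks}(iii) with $t=0$ and $w=\sqrt{1+\theta^2}$. Each $U_k$ has eigenvalues $\pm\mathrm i\theta$, so $2^{U_k}=I$. The entries of $A^\circ+U$ have modulus at most $N+12\le n$. By Proposition~\ref{prop:mask}(a), $L(U)$ is a generator.

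Conversely, suppose that $L(U)$ is a generator and that $2^{U_k}=I$ for all $k$. By Proposition~\ref{prop:mask}(b), $U$ solves $\Sigma$. The eigenvalues of the real matrix $U_k$ lie in $\mathrm i\theta\mathbb Z$, so $\det U_k\in\theta^2\mathbb Z$. Since $\theta^2>1$, Lemma~\ref{lem:blocks}(i) forces the determinants to agree, and $\varphi$ is solvable.

\emph{Quantum case.} For the same $P$, let $\kappa:=2^{-\mu n^2}$ and
\[
\Psi:=\kappa\,\id+T_{P-\kappa I}.
\]
Every eigenvalue of $P$, and hence every diagonal entry, exceeds $2^{-\mu n}\ge\kappa$. So $P-\kappa I$ is nonnegative and invertible, and $\Psi$ is CPTP. It acts by $P$ on diagonal matrices and multiplies off-diagonal entries by $\kappa$.

Suppose that $P=e^L$ for a generator $L$, and put $\Gamma:=-\ln\kappa$. Then $|L_{ii}|\le-\tr L=-\ln\det P\le\Gamma$, so $S:=I+L/\Gamma$ is stochastic. Let $\mathcal L:=\Gamma(T_S-\id)$. For $t\ge0$ the map $e^{t\mathcal L}$ is a Poisson mixture of powers of $T_S$, hence CPTP. Since $\mathcal L$ acts by $L$ on diagonal matrices and by $-\Gamma$ on off-diagonal entries, $e^{\mathcal L}=\Psi$.

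Conversely, suppose that $\Psi=e^{\mathcal L}$ with $e^{t\mathcal L}$ CPTP for all $t\ge0$. Then $\mathcal L$ commutes with $\Psi$, so it preserves the range of $\Psi-\kappa\,\id$, which is the space of diagonal matrices. There $e^{t\mathcal L}$ restricts to a semigroup $e^{tL}$ of stochastic matrices with $e^L=P$. Differentiating at $t=0$ shows that $L$ is a generator.
\end{proof}

\section{Approximate Divisibility}\label{sec:approx}

\subsection{Introduction}

The matrices of Section~\ref{sec:exact} lie close to $J/n$, which is its own $p$th root, so they say nothing about coarse approximation. The error-tolerant results of \cite{BC} concern probability distributions, and do not cover maps. To obtain a constant gap we use a different source of hardness, namely iterative roots of maps of a finite set.

Such roots were studied by Isaacs \cite{Isaacs}, and algorithms for square roots are given in \cite{Kozyra}. Kutz \cite{Kutz} proved \NP-hardness for roots of Boolean matrices, that is, of relations. Our instances contain one tree for the items of a partition problem and one for its bins. We take this idea from Agarwal, Fox, Nath, Sidiropoulos and Wang \cite{AFNSW}, whose reduction shows that the Gromov--Hausdorff and interleaving distances between trees are hard to compute. We attach the trees to cycles, which force a root to pass from one tree to the other. We then show that any approximate root, stochastic or quantum, can be rounded to a partition.

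\subsection{Preliminaries}

The trace distance between two states is $d(\rho,\rho'):=\frac12\|\rho-\rho'\|_1$. It does not increase under CPTP maps. For two such maps let
\[
\dist(\Phi,\Psi):=\max_\rho d(\Phi\rho,\Psi\rho),
\]
with the maximum taken over all states. This is at most half the diamond norm of $\Phi-\Psi$, so our lower bounds apply to that norm as well.

Let $f$ be a map of a finite set $\Omega$ to itself. We identify $f$ with the stochastic matrix that has entries $1$ in the positions $(x,f(x))$, and we write $[x]:=e_xe_x\T$. The channel \eqref{eq:channel} is then $T_f(\rho)=\sum_x\rho_{xx}[f(x)]$. For a stochastic matrix $R$ we have
\begin{equation}\label{eq:classical}
\dist(T_R,T_f)=\max_x\bigl(1-R_{x,f(x)}\bigr).
\end{equation}
This is both the largest total variation distance between corresponding rows and the largest difference between corresponding entries.

\begin{definition}[\textsc{Gap Divisibility}$_{p,\epsilon}$]\leavevmode
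\begin{description}
\item[Instance.] A map $f:\Omega\to\Omega$, given as a table.
\item[Question.] Answer \textsc{Yes} if $f=g^p$ for a map $g:\Omega\to\Omega$. Answer \textsc{No} if $\dist(\Phi^p,T_f)\ge\epsilon$ for every CPTP map $\Phi$. In all other cases either answer is allowed.
\end{description}
\end{definition}

By \eqref{eq:classical}, applied to $R=Q^p$, Theorem~\ref{th:gap} is the statement that \textsc{Gap Divisibility}$_{p,1/27}$ is \NP-hard.

\subsection{Reduction of \textsc{3-Partition} to \textsc{Gap Divisibility}}

Let $a_1,\dots,a_{3b}$, with sum $bB$, be an instance of \textsc{3-Partition} as in Theorem~\ref{th:3part}. Take a set $S$ of size $bB$ and two maps
\[
\itm:S\to\{1,\dots,3b\},\qquad \bin:S\to\{1,\dots,b\},
\]
such that $|\itm^{-1}(i)|=a_i$ for all $i$ and $|\bin^{-1}(j)|=B$ for all $j$. The instance is solvable if and only if some permutation $\tau$ of $S$ satisfies
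\begin{equation}\label{eq:pack}
\itm(x)=\itm(x')\ \Longrightarrow\ \bin(\tau x)=\bin(\tau x')\qquad\text{for all }x,x'\in S.
\end{equation}

Let $\Omega$ be the disjoint union of a set $C=\{c_t:t\in\mathbb Z/p^2\mathbb Z\}$ and of \emph{levels} $V_1,\dots,V_{3p+1}$. Here $V_1=\{1,\dots,b\}$, $V_2=\{1,\dots,3b\}$, and every other level is a copy of $S$. Define $f$ as follows.
\begin{itemize}
\item It sends $c_t$ to $c_{t-p}$. For $1\le t\le p$, it also sends all of $V_t$ to $c_{t-p}$.
\item It maps $V_{p+1}\to V_1$ by $\bin$, and $V_{p+2}\to V_2$ by $\itm$.
\item For $t\ge p+3$, it maps $V_t\to V_{t-p}$ by the identity of $S$.
\end{itemize}
The map $f$ has polynomial size, preserves the index $t$ modulo $p$, and satisfies $f^4(\Omega)=C$. On $C$ it is a permutation with the $p$ cycles $C_j:=\{c_t:t\equiv j\bmod p\}$, each of length $p$.

\begin{lemma}\label{lem:yes}
If the instance is solvable, then $f=g^p$ for some map $g:\Omega\to\Omega$.
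\end{lemma}
\begin{proof}
Let $\tau$ satisfy \eqref{eq:pack}. Relabelling $V_{p+1}$, $V_{2p+1}$ and $V_{3p+1}$ by $\tau$ replaces $\bin$ by $\bin\circ\,\tau$ and changes nothing else. We may therefore assume that $\bin=\alpha\circ\itm$ for some $\alpha:V_2\to V_1$. Let $g$ send $c_t$ to $c_{t-1}$ and all of $V_1$ to $c_0$. Let it map $V_2\to V_1$ by $\alpha$, $V_3\to V_2$ by $\itm$, and $V_t\to V_{t-1}$ by the identity for $t\ge4$. Then $g^p=f$ on $C$ and on each level.
\end{proof}

\subsection{Rounding an Approximate Root}

Throughout this section $T:=T_f$, and $\Phi$ is a CPTP map with $\epsilon:=\dist(\Phi^p,T)<1/27$. Write $w_s(u,v)$ for the diagonal entry of $\Phi^s[u]$ at $v$, and write $u\to_sv$ if $w_s(u,v)>1/2$. For given $u$ and $s$, at most one $v$ satisfies $u\to_sv$. Note also that $w_s(u,v)\ge1-d(\Phi^s[u],[v])$.

\begin{lemma}\label{lem:preimage}
Let $1\le s\le p$ and $v\in\im f^2$. Then some $u\in\im f$ satisfies $w_s(u,v)\ge1-3\epsilon$ and
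\[
d\bigl(\Phi^s[f^hu],[f^hv]\bigr)\le(3+2h)\epsilon\qquad\text{for all }h\ge1 .
\]
In particular, $f^hu\to_sf^hv$ for $0\le h\le3$.
\end{lemma}
\begin{proof}
Replacing one factor $T$ by $\Phi^p$ in a product of CPTP maps changes the product by at most $\epsilon$. Hence
\begin{equation}\label{eq:commute}
\dist(\Phi^sT\Phi^{p-s},T^2)\le3\epsilon\quad\text{and}\quad\dist(\Phi^sT,T\Phi^s)\le2\epsilon .
\end{equation}
Let $v=f^2(x)$. The state $T\Phi^{p-s}[x]$ is a mixture of states $[u]$ with $u\in\im f$. By the first inequality, its image under $\Phi^s$ has weight at least $1-3\epsilon$ at $v$. So one of these $u$ has $w_s(u,v)\ge1-3\epsilon$.

For any $y,z\in\Omega$, the state $T\Phi^s[y]$ is diagonal and has weight at least $w_s(y,z)$ at $f(z)$. Its distance from $[fz]$ is thus at most $1-w_s(y,z)$. Since $[fy]=T[y]$, the second inequality in \eqref{eq:commute} gives
\[
d\bigl(\Phi^s[fy],[fz]\bigr)\le2\epsilon+1-w_s(y,z).
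\]
The stated bounds follow by induction on $h$, and the last claim holds because $9\epsilon<1/2$.
\end{proof}

We first apply this on the cycles.

\begin{lemma}\label{lem:cycle}
There is a cyclic permutation $\pi$ of all of $C$ such that $\pi^p=f|_C$, and $x\to_s\pi^sx$ for all $x\in C$ and $1\le s\le p$.
\end{lemma}
\begin{proof}
Fix $s$. Every $y\in C$ equals $f^3v$ for some $v\in C$. For this $v$, Lemma~\ref{lem:preimage} gives a point $x=f^3u\in f^4(\Omega)=C$ with $d(\Phi^s[x],[y])\le9\epsilon$. Then $x\to_sy$, so distinct $y$ give distinct $x$. As $C$ is finite, we obtain a permutation $\pi_s$ of $C$ with
\[
d\bigl(\Phi^s[x],[\pi_sx]\bigr)\le9\epsilon\qquad\text{for all }x\in C.
\]
For $s<p$, consecutive states in the sequence
\[
[\pi_{s+1}x],\qquad\Phi^{s+1}[x],\qquad\Phi[\pi_sx],\qquad[\pi_1\pi_sx]
\]
are within $9\epsilon$ of each other. Distinct basis states are at distance $1>27\epsilon$, so $\pi_{s+1}=\pi_1\pi_s$. Similarly $d([\pi_px],[fx])\le10\epsilon<1$. With $\pi:=\pi_1$ we thus have $\pi_s=\pi^s$ and $\pi^p=f|_C$.

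A cycle of $\pi$ of length $k$ splits under $\pi^p$ into cycles of length $k/\gcd(k,p)$. This length must be $p$. Hence $p$ divides $k$, and so $k=p^2=|C|$.
\end{proof}

\begin{lemma}\label{lem:no}
The \textsc{3-Partition} instance is solvable.
\end{lemma}
\begin{proof}
The permutation $\pi$ of Lemma~\ref{lem:cycle} permutes the $p$ cycles of $\pi^p$ cyclically. So we can choose $1\le s<p$ with $\pi^s(C_2)=C_1$. Every $v\in V_{p+1}$ lies in $\im f^2$. Let $u=u(v)$ be the point that Lemma~\ref{lem:preimage} provides for $v$ and $s$.

We claim that $u\in V_{p+2}$. We have $f^3u\in C$ and $f^3u\to_sf^3v$, so $\pi^sf^3u=f^3v\in C_1$. Hence $f^3u\in C_2$, and the index of $u$ is $2$ modulo $p$. Since $u\in\im f$ and $V_{2p+2}$ does not meet $\im f$, this leaves $u\in C_2\cup V_2\cup V_{p+2}$. If $u\in C_2\cup V_2$, then $fu\in C$ and therefore $fu\to_s\pi^sfu\in C$. This contradicts $fu\to_sfv\in V_1$, and the claim follows.

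The map $v\mapsto u(v)$ is injective, because $u(v)\to_sv$. It is thus a bijection from $V_{p+1}$ to $V_{p+2}$, both of which are copies of $S$. Let $\tau$ be its inverse. For every $x\in V_{p+2}$ we have
\[
\itm(x)=f(x)\ \to_s\ f(\tau x)=\bin(\tau x).
\]
So $\itm(x)$ determines $\bin(\tau x)$, which is \eqref{eq:pack}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
By Lemma~\ref{lem:yes}, solvable instances of \textsc{3-Partition} give \textsc{Yes} instances of \textsc{Gap Divisibility}$_{p,1/27}$. By Lemma~\ref{lem:no}, unsolvable instances give \textsc{No} instances.
\end{proof}

\begin{remark}\label{rem:lazy}
The gap is optimal up to an absolute constant factor. For any CPTP map $\Psi$, consider the lazy map $\Phi=(1-1/p)\,\id+\Psi/p$. Its $p$th power is a mixture of powers of $\Psi$, in which $\Psi$ itself has weight $(1-1/p)^{p-1}$. Hence $\dist(\Phi^p,\Psi)\le1-(1-1/p)^{p-1}$, which equals $1/2$ for $p=2$ and is always less than $1-1/e$. The same argument applies to stochastic matrices.
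\end{remark}

\section{Conclusion}

Section~\ref{sec:exact} shows that divisibility of any fixed order $p\ge2$ is \ER-complete for stochastic, doubly stochastic and nonnegative matrices, and for CPTP maps. Each of these problems is thus polynomial-time equivalent to deciding whether an arbitrary system of polynomial equations has a real solution. Section~\ref{sec:approx} shows that stochastic and CPTP divisibility remain \NP-hard at a precision that depends on neither the dimension nor the order.

Two questions are left open. For the exact embedding and Markovianity problems we have proved only hardness, as Lemma~\ref{lem:contain} does not cover the matrix exponential. We have also not determined the largest gap for which approximate divisibility is hard. By Theorem~\ref{th:gap} and Remark~\ref{rem:lazy}, it lies between $1/27$ and $1-(1-1/p)^{p-1}$.

\section{Appendix}

\subsection{Complexity Toolbox}

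\begin{theorem}[Abrahamsen, Adamaszek and Miltzow \cite{AAM}]\label{th:etrinv}
The following problem, \textsc{ETR-INV}, is \ER-complete. Given a finite set of equations of the forms $x=1$, $x+y=z$ and $xy=1$, decide whether it has a solution with every variable in $[1/2,2]$.
\end{theorem}

Writing $xy=1$ as $x-1/y=0$ makes \textsc{ETR-INV} a special case of \textsc{Inversion}.

\begin{theorem}[Garey and Johnson \cite{GJ}]\label{th:3part}
The following problem, \textsc{3-Partition}, is \NP-complete. Given positive integers $B$ and $a_1,\dots,a_{3b}$ in unary, with $B/4<a_i<B/2$ and $\sum_ia_i=bB$, decide whether the $a_i$ can be split into $b$ groups of sum $B$ each.
\end{theorem}

\end{document}
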